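\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{parag}[equation]{}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cati}{\mathrm{Cat}_\infty}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\PR}{\mathbf{Pr}_2}
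\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Model bicategories and presentable $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descotte, Dubuc and Szyld suggested that model bicategories should be to $(\infty,2)$-categories what model categories are to $(\infty,1)$-categories. We prove this in the combinatorial case. An $(\infty,2)$-category is presentable if and only if it is the localization of an exact combinatorial model bicategory, and localization is an equivalence between the two homotopy theories. Exactness asks that three explicit squares be homotopy pushouts. It is automatic when all 2-cells are invertible, and it cannot be omitted. The model is unique up to a span of Quillen equivalences, and its hom-categories can always be chosen to be posets. An appendix contains a density theorem for $(\infty,2)$-categories, which takes the place of rectification in the proof.
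\end{abstract}

\section{Introduction}

A model category \cite{Quillen} is an ordinary category, and yet it determines an $(\infty,1)$-category: the higher cells appear when the weak equivalences are inverted \cite{DK}. For combinatorial model categories this passage is completely understood. By work of Simpson, Dugger and Lurie \cite{Simpson}, \cite{Dugger}, \cite[A.3.7.6]{HTT}, their localizations are exactly the presentable $(\infty,1)$-categories. Pavlov \cite{Pavlov} showed moreover that localization becomes an equivalence once the Quillen equivalences are inverted.

Two-dimensional versions of Quillen's axioms were given in \cite{Descotte} and \cite{Barton}, with lifting properties that involve only invertible 2-cells. In \cite{DDS}, Descotte, Dubuc and Szyld defined \emph{model bicategories}, whose lifting property involves all 2-cells, and constructed their bicategorical localization $\mathcal Ho(\CC)$. They conjectured informally that model bicategories are related to $(\infty,2)$-categories in the way just described, and left the question open.

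\smallskip

\emph{In this article we answer that question for combinatorial model bicategories. We identify the condition under which the analogy holds, and we prove the 2-dimensional forms of the theorems of Simpson, Dugger, Lurie and Pavlov.}

\smallskip

For a model bicategory $\CC$, let $\LL\CC$ be the $(\infty,2)$-category obtained by universally turning the weak equivalences into equivalences. Its homotopy bicategory is $\mathcal Ho(\CC)$, since the two have the same universal property. We call $\CC$ \emph{exact} if three particular pushouts of finite posets become homotopy pushouts when tensored with a cofibrant object (Definition \ref{def:exact}).

Let $\V$ be either $\Cat$ or the 2-category $\Pos$ of posets. Let $\Mod_\V$ consist of the exact combinatorial model bicategories with hom-categories in $\V$ and the left Quillen pseudofunctors, and let $\PR$ consist of the presentable $(\infty,2)$-categories and the cocontinuous 2-functors. Our main result, Theorem \ref{thm:main}, is that
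\begin{equation}\label{eq:main}
\LL:\ \Mod_\V[\text{Quillen equivalences}^{-1}]\longrightarrow \PR
\end{equation}
\emph{is an equivalence of $\infty$-categories.}

For $\V=\Pos$ the objects on the left are elementary. They are ordinary combinatorial model categories with a compatible partial order on each hom-set. Thus every presentable $(\infty,2)$-category is encoded by such a structure. For instance, the $(\infty,2)$-category of $\infty$-categories is a localization of the 2-category of simplicial posets (Example \ref{ex:sPos}). This differs from the familiar presentations by model categories enriched in a model for $\infty$-categories, where the higher cells are part of the input. It differs also from model categories enriched in $\Cat$ in the sense of \cite{Lack}, whose derived hom-objects are only ordinary categories.

The proof has four parts.

\smallskip
\noindent{\bf A.} We compute $\LL\CC$ from the localization of the underlying $(2,1)$-category of $\CC$. The computation shows what exactness means, and that $\LL\CC$ is presentable when $\CC$ is exact and combinatorial.

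\smallskip
\noindent{\bf B.} Every presentable $(\infty,2)$-category is reflective in $\Fun(D^\op,\Cati)$ for an \emph{ordinary} category $D$. Its 2-cells need not be recorded in $D$, because they can be recovered from cotensors.

\smallskip
\noindent{\bf C.} Each such reflection is presented by a model bicategory of simplicial presheaves on $D$ with values in $\V$. Every object of $\Mod_\V$ receives a Quillen equivalence from one of these.

\smallskip
\noindent{\bf D.} The choices made in {\bf B} and {\bf C} are contractible, which yields \eqref{eq:main}.

\smallskip

We use throughout the homotopical algebra of $\infty$-categories due to Mazel-Gee \cite{MG} and Cisinski \cite{Cisinski}. Part {\bf C} follows the plan of Dugger's presentations \cite{Dugger}. Its cofibrations are in the spirit of Dwyer and Kan's orbits \cite{DKorbits} and of Horel's model structure on internal categories in simplicial sets \cite{Horel}, which presents $\Cati$ as an $(\infty,1)$-category. The form of \eqref{eq:main} is modelled on \cite{Pavlov}; see \cite{Arakawa} for a multiplicative analogue. We do not address which non-presentable $(\infty,2)$-categories come from model bicategories.

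\medskip
{\bf About the additional axiom.} Exactness is a weakening of the auxiliary axiom {\bf MM4} of \cite{DDS}. That axiom is too strong for the present purpose, as it forces all 2-cells of $\LL\CC$ to be invertible (Remark \ref{rem:MM4}). On the other hand the basic axioms {\bf M0}--{\bf M5} are too weak. In Example \ref{ex:counter} we give a combinatorial model bicategory whose localization does not even have tensors with the arrow category $[1]$.

\subsection*{Organization}

Section \ref{sec:prelim} fixes notation and collects the $(\infty,1)$-categorical results we need. Exact model bicategories are defined in Section \ref{sec:exact}. Sections \ref{sec:loc}, \ref{sec:pres} and \ref{sec:main} carry out {\bf A}, {\bf C} and {\bf D} respectively. Part {\bf B} is independent of the rest and is proved in Appendix \ref{sec:density}.

\section{Preliminaries}\label{sec:prelim}

\begin{parag}\label{notation}{\bf Notation.}
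An $\infty$-category is an $(\infty,1)$-category, and $\PP(D)$ denotes presheaves of spaces on $D$. Constructions on large categories take place in a larger universe. An $(\infty,2)$-category is an $\infty$-category enriched in $\Cati$ \cite{GH}, and a 2-functor is an enriched functor. We write $\A(X,Y)$ for the hom-objects of $\A$ and $u\A$ for its underlying $\infty$-category. Bicategories are identified with the $(\infty,2)$-categories whose hom-objects are ordinary categories, and pseudofunctors with the 2-functors between them. The letter $\V$ stands for $\Cat$ or $\Pos$. Both are full reflective subcategories of $\Cati$, closed under coproducts, filtered colimits and exponentiation by arbitrary objects.

Tensors and cotensors are defined by
\[
\A(K\otimes X,Y)\simeq\Fun(K,\A(X,Y))\simeq\A(X,Y^K).
\]
Suppose that they exist for all ordinals $K=[n]$. Since the $[n]$ generate $\Cati$ under colimits, all limits and colimits in $u\A$ then have the enriched universal property, and all tensors and cotensors exist if $u\A$ is complete and cocomplete. For the same reason, a 2-functor out of $\A$ that preserves tensors with the $[n]$, or cotensors with the $[n]$, is fully faithful as soon as its underlying functor is.
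\end{parag}

\begin{parag}\label{presentable}{\bf Presentable $(\infty,2)$-categories.}
We call $\A$ \emph{presentable} if $u\A$ is presentable and $\A$ has tensors and cotensors with all small $\infty$-categories. The morphisms of $\PR$ are the 2-functors preserving colimits and tensors. The $\infty$-category $\PR$ is equivalent to that of $\Cati$-modules in presentable $\infty$-categories \cite{Heine}.

Hence $\Fun(E^\op,\Cati)=\PP(E)\otimes\Cati$ is free on the small category $E$. That is, each $g:E\to u\A$ extends uniquely to a morphism $g_!$ of $\PR$, whose right adjoint is $g^*Y=\A(g-,Y)$. If the hom-objects of $\A$ lie in $\V$, then $g^*$ takes values in $\Fun(E^\op,\V)$. So the latter is free on $E$ among such $\A$.
\end{parag}

\begin{parag}\label{dense}{\bf Dense functors.}
Let $N$ be a presentable $\infty$-category and $C$ a small one. A functor $g:C\to N$ is \emph{dense} if $N\to\PP(C)$ is fully faithful, or equivalently if $\id_N$ is the left Kan extension of $g$ along itself. There is always a small dense full subcategory of $N$. By transitivity of Kan extensions, a small full subcategory containing the image of a dense functor is dense. Precomposing a dense functor with a localization gives a dense functor.
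\end{parag}

\begin{parag}\label{localizations}{\bf Localizations.}
By a localization we mean a functor $M\to M[W^{-1}]$, with no adjoint assumed. Localizations are cofinal. An adjunction whose two functors preserve the classes being inverted descends to an adjunction between the localizations \cite[\S7.1]{Cisinski}.

We say that $\pi:E\to B$ \emph{has contractible lifts} if, for each $[n]\to B$, the $\infty$-category of its lifts to $E$ is weakly contractible. This property is stable under pullback. It says that the Rezk nerve of $E$, relative to the arrows inverted by $\pi$, is the nerve of $B$. So it implies that $\pi$ is the localization at those arrows (\cite{MGnerve}, see also \cite{Hinich}).

The Rezk nerve of a model category is a complete Segal space \cite{BKpartial}, so its localization functor has contractible lifts. By \cite{BK} this applies to
\[
\mathrm{RelCat}\longrightarrow\Cati,\qquad (D,W)\longmapsto D[W^{-1}],
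\]
where $\mathrm{RelCat}$ is the ordinary category of small relative categories.
\end{parag}

\begin{parag}\label{facts}{\bf Model $\infty$-categories.}
A model $\infty$-category \cite{MG} is an $\infty$-category $M$ with finite limits and colimits and three classes of arrows satisfying the retract, 3 for 2, lifting and factorization axioms. Factorizations are not assumed to be functorial. We write $M_c$ for the cofibrant objects and $\gamma:M\to N$ for the localization at the weak equivalences $W$. We use the following results of \cite{MG} and \cite[\S\S7.5--7.9]{Cisinski}, and their duals.

\begin{enumerate}
\item[(a)] $M_c[W^{-1}]\simeq N$, and $\gamma$ inverts only the weak equivalences. $N$ has finite colimits, and $\gamma|M_c$ preserves the initial object and pushouts along cofibrations. Left Quillen functors induce left adjoints between the localizations.

\item[(b)] If $M$ is cocomplete then so is $N$, and $\gamma|M_c$ preserves coproducts and colimits of sequences of cofibrations. In this case, for each small category $D$, the functor $M^D\to N^D$ is the localization at the pointwise weak equivalences.

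\item[(c)] (Approximation.) Let $A$ have finite colimits, and let $\rho:M_c\to A$ preserve the initial object and pushouts along cofibrations. Assume that $\rho$ inverts exactly the weak equivalences, and that each arrow $\rho X\to a$ is equivalent under $\rho X$ to the image of an arrow $X\to X'$. Then $\rho$ induces an equivalence $N\simeq A$.

\item[(d)] If a map $X\to Y$ of simplicial spaces is a trivial Kan fibration, that is, all its relative matching maps are surjective on $\pi_0$, then it induces an equivalence on colimits.
\end{enumerate}

We call $M$ \emph{combinatorial} if it is presentable and there are sets $I$ and $J$ of arrows whose right lifting classes are the trivial fibrations and the fibrations respectively. The small object argument holds in any presentable $\infty$-category \cite[I]{MG}. For combinatorial $M$ it gives, as usual, the projective model structure on each $M^D$.
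\end{parag}

A \emph{frame} is a Reedy fibrant simplicial object $Y_\bullet$ whose terms are cofibrant and whose structure maps are weak equivalences. By factorization in the Reedy structure \cite[II]{MG}, every cofibrant $X$ has a weak equivalence $X\to Y_0$ with $Y_\bullet$ a frame. We call this a frame for $X$. The first assertion below is a form of the fundamental theorem of \cite[III]{MG}.

\begin{lemma}\label{lem:frames}
If $Y_\bullet$ is a frame, then $\Map_N(\gamma-,\gamma Y_0)\simeq\colim_n\Map_M(-,Y_n)$ on $M_c$. If a full subcategory $C\subset M_c$ contains a frame for each of its objects, then $C[W^{-1}]\to N$ is fully faithful.
\end{lemma}
\begin{proof}
Put $\Phi=\colim_n\Map_M(-,Y_n)$. It inverts trivial cofibrations by \ref{facts}(d), hence all weak equivalences of $M_c$ by Ken Brown's lemma. Suppose that $Y_\bullet$ lies in $C$. For any presheaf $G$ on $C$ that inverts $W$ we have
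\[
\Map(\Phi|C,G)\simeq\lim_nG(Y_n)\simeq G(Y_0).
\]
So $\Phi|C$ is the presheaf on $C[W^{-1}]$ represented by $Y_0$. Applying this both to $M_c$ and to $C$ gives the two assertions.
\end{proof}

\begin{proposition}\label{prop:Npres}
If $M$ is combinatorial, then $N$ is presentable.
\end{proposition}
\begin{proof}
$N$ is cocomplete by \ref{facts}(b) and locally small by Lemma \ref{lem:frames}. Choose a regular $\kappa$ such that $M$ is $\kappa$-presentable and the domains and codomains of $I$ and $J$ are $\kappa$-compact.

Let $P$ be a $\kappa$-directed poset. The functor $\colim:M^P\to M$ preserves fibrations and trivial fibrations, by compactness. It also takes projective trivial cofibrations to trivial cofibrations. So it preserves all weak equivalences, and its adjunction with the constant diagram functor descends to the localizations. By \ref{facts}(b), this means that $\gamma$ preserves colimits indexed by $P$. In particular the images of the $\kappa$-compact objects generate $N$ under colimits.

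Let $x\in N$. By the dual of Lemma \ref{lem:frames}, there is a cosimplicial object $X^\bullet$ such that $\Map_N(x,\gamma-)\simeq\colim_n\Map_M(X^n,-)$ on fibrant objects. Choose a regular $\lambda\geq\kappa$ such that all $X^n$ are $\lambda$-compact. A $\lambda$-directed diagram in $N$ lifts to a pointwise fibrant diagram in $M$, whose colimit is fibrant and is preserved by $\gamma$. The formula then shows that $x$ is $\lambda$-compact. Thus, for large $\lambda$, $N$ is generated under colimits by a set of $\lambda$-compact objects, and \cite[5.5.1.1]{HTT} applies.
\end{proof}

\section{Exact model bicategories}\label{sec:exact}

We recall the axioms of \cite{DDS}. Arrows $i:A\to X$ and $p:Y\to B$ of a bicategory $\CC$ determine a functor into a bipullback,
\[
h:\CC(X,Y)\longrightarrow\CC(A,Y)\times_{\CC(A,B)}\CC(X,B).
\]
The pair $(i,p)$ satisfies {\bf Ls} if $h$ is essentially surjective. It satisfies {\bf L} if $\Fun([1],h)$ is essentially surjective, which implies {\bf Ls}. A \emph{model bicategory} has fibrations, cofibrations and weak equivalences $\W$ subject to the following axioms.

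\smallskip
\noindent{\bf M0.} There are a biterminal object and bipullbacks, and dually.

\noindent{\bf M1.} A cofibration and a fibration satisfy {\bf L} if one of them is in $\W$.

\noindent{\bf M2.} The two usual factorizations exist up to an invertible 2-cell.

\noindent{\bf M3.} Fibrations contain the equivalences and are stable under composition, invertible 2-cells and bipullback; dually for cofibrations.

\noindent{\bf M4.} Trivial fibrations are stable under bipullback, and dually.

\noindent{\bf M5.} $\W$ contains the equivalences and satisfies 3 for 2 up to invertible 2-cells.
\smallskip

\emph{We always assume that the three classes are closed under retracts, and that $\CC$ has tensors and cotensors with $[1]$.} Given {\bf M0}, the latter condition is the existence of lax bipushouts and lax bipullbacks, which is axiom {\bf MM0} of \cite{DDS}.

Let $\TT\subset\Pos$ be the full subcategory of finite products of ordinals $[n]$, regarded as an ordinary category. Tensors with all $T\in\TT$ exist, since $[n]\otimes X$ is an iterated bipushout of copies of $[1]\otimes X$. Each $T\in\TT$ is a retract of a cube $[1]^k$.

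\begin{lemma}\label{lem:recognition}
Under these standing assumptions and {\bf M0}, the three classes make $\CC$ a model bicategory if and only if they make $u\CC$ a model $\infty$-category in which $[1]\otimes-$ preserves cofibrations and trivial cofibrations. In that case $T\otimes-$ is left Quillen for all $T\in\TT$.
\end{lemma}
\begin{proof}
Property {\bf Ls} is the lifting property in $u\CC$. The functor $h$ of the pair $([1]\otimes i,p)$ is $\Fun([1],h)$, so $(i,p)$ satisfies {\bf L} exactly when $([1]\otimes i,p)$ satisfies {\bf Ls}. In a model $\infty$-category the (trivial) cofibrations and the (trivial) fibrations are characterized by lifting. This gives the equivalence with {\bf M1}, and it also gives {\bf M3} and {\bf M4}. Finally, $T\otimes-$ is a retract of an iterate of $[1]\otimes-$.
\end{proof}

We write $N(\CC)$ for the $\infty$-category $(u\CC)[\W^{-1}]$. A \emph{homotopy pushout} is a square that becomes a pushout in $N(\CC)$. Consider the following squares of posets, all of which are pushouts in $\Cati$:
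\begin{equation}\label{eq:squares}
\vcenter{\xymatrix{[0]\ar[r]^{0}\ar[d]_{1}&[1]\ar[d]^{12}\\ [1]\ar[r]_{01}&[2]}}
\qquad
\vcenter{\xymatrix{[1]\ar[r]^{02}\ar[d]_{02}&[2]\ar[d]\\ [2]\ar[r]&[1]\times[1]}}
\qquad
\vcenter{\xymatrix@C=3pc{[1]\amalg[1]\ar[r]^-{02,\,13}\ar[d]&[3]\ar[d]\\ [0]\amalg[0]\ar[r]&[0]}}
\end{equation}
The first expresses that arrows compose. The second expresses that a commutative square consists of two triangles. The third is Rezk's completeness condition \cite{Rezk}.

\begin{definition}\label{def:exact}
A model bicategory $\CC$ is \emph{exact} if it satisfies:

\smallskip
\noindent{\bf E.} For every cofibrant $X$, the functor $-\otimes X$ takes the squares \eqref{eq:squares} to homotopy pushouts.
\smallskip

\noindent It is \emph{combinatorial} if it is presentable and $u\CC$ is a combinatorial model $\infty$-category. A \emph{left Quillen pseudofunctor} is a left biadjoint that preserves cofibrations and trivial cofibrations.
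\end{definition}

The nerve $\nu:\Cati\to\PP(\TT)$, given by $\nu K=\Map(-,K)$, is fully faithful because $\TT$ contains $\Delta$. Its left adjoint $\tau$ preserves finite products: it does so on representables, and products preserve colimits in each variable on both sides. We write $H^T=H(-\times T)$, and we evaluate presheaves on disjoint unions by taking products.

\begin{lemma}\label{lem:nerves}
A presheaf $H\in\PP(\TT)$ is a nerve if and only if, for every $T\in\TT$, the presheaf $H^T$ takes the squares \eqref{eq:squares} to pullbacks.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the square which covers $S=[a+b]$ by the intervals $[0,a]$ and $[a,a+b]$ is a retract of the product of $S$ with the first square of \eqref{eq:squares}. The section sends $i$ to $(i,0)$, $(i,1)$ or $(i,2)$ according as $i<a$, $i=a$ or $i>a$. The retraction sends $(i,0)$, $(i,1)$, $(i,2)$ to $\min(i,a)$, $a$, $\max(i,a)$. Hence each $H^T|\Delta$ is a Segal space. It is complete by the third square, so it is an $\infty$-category $K_T$.

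The maps $H([n]\times S\times T)\times\TT([n],S)\to H([n]\times T)$ define functors $K_{S\times T}\to\Fun(S,K_T)$. For $S=[1]$ this functor is the identity in simplicial degree $0$, and it is an equivalence in degree $1$ by the second square. So it is an equivalence. The same follows for cubes $S$ by induction, and for all $S\in\TT$ by passing to retracts. Taking $T=[0]$ and degree $0$ gives $H\simeq\nu K_{[0]}$.
\end{proof}

\section{The $(\infty,2)$-category of a model bicategory}\label{sec:loc}

Fix a model bicategory $\CC$, and let $\CC_c$ be its full sub-bicategory of cofibrant objects. Let $\gamma:\CC\to\LL\CC$ be the initial 2-functor into an $(\infty,2)$-category that takes $\W$ to equivalences.

\subsection{Computing the localization}

Let $O$ be the set of objects of $\CC$. For a cartesian monoidal $\infty$-category $\mathcal X$, let $\Alg_O(\mathcal X)$ be the $\infty$-category of $\mathcal X$-enriched categories with $O$ as their set of objects \cite{GH}. Any enriched functor factors uniquely as one that is the identity on objects followed by a fully faithful one. So localizations can be computed in $\Alg_O$.

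An object $\B$ of $\Alg_O(\PP(\TT))$ is a presheaf $T\mapsto\B_T$ of $\infty$-categories with objects $O$, and its underlying $\infty$-category is $\B_{[0]}$. Applying $\nu$ to the hom-categories of $\CC$ gives such a presheaf $T\mapsto\CC_T$, with
\begin{equation}\label{eq:kleisli}
\Map_{\CC_T}(X,Y)=\Map(T,\CC(X,Y))\simeq\Map_{u\CC}(T\otimes X,Y).
\end{equation}
The projection $T\to[0]$ gives a functor $j:u\CC\to\CC_T$. We define
\[
\B_T=\CC_T[(j\W)^{-1}].
\]
A map of presheaves out of $T\mapsto\CC_T$ inverts $\W$ at level $[0]$ if and only if it inverts $j\W$ at every level. Hence $\B$ is the localization in $\Alg_O(\PP(\TT))$.

The adjunction $\tau\dashv\nu$ preserves finite products, so it induces an adjunction on $\Alg_O$. Its right adjoint does not change underlying $\infty$-categories. Comparing universal properties gives
\begin{equation}\label{eq:LC}
\LL\CC(X,Y)\simeq\tau\B(X,Y),\qquad \B_{[0]}=N(\CC).
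\end{equation}

\begin{proposition}\label{prop:homs}
The 2-functor $\CC_c[\W^{-1}]\to\LL\CC$ is an equivalence. For $X$ cofibrant and $T\in\TT$, the canonical map $\B(T\otimes X,Y)\to\B(X,Y)^T$ is an equivalence. In particular
\[
\B(X,Y)(T)\simeq\Map_{N(\CC)}(T\otimes X,Y),
\]
naturally in $T$. Dually, $\B(X,Y^T)\simeq\B(X,Y)^T$ for $Y$ fibrant.
\end{proposition}
\begin{proof}
By \eqref{eq:kleisli}, $j$ has a left adjoint $K$ with $Kj\simeq T\otimes-$. Let $\CC_{c,T}\subset\CC_T$ be the full subcategory of cofibrant objects. By Lemma \ref{lem:recognition}, the adjunction restricts to one between $\CC_{c,T}$ and $u\CC_c$.

We first show that $\CC_{c,T}$ and $\CC_T$ have the same localization. Let $F$ be a functor on $\CC_{c,T}$ that inverts $j\W$, and let $X\in\CC$. The functor $(u\CC_c)_{/X}\to(\CC_{c,T})_{/jX}$ is a right adjoint, hence cofinal. The restriction of $F$ along it factors through the localization of $(u\CC_c)_{/X}$ at the weak equivalences. By \ref{facts}(a), this is the localization of the model $\infty$-category $(u\CC)_{/X}$, in which any weak equivalence $X'\to X$ is a terminal object. So the left Kan extension $F'$ of $F$ to $\CC_T$ exists, and $FX'\simeq F'X$ for every weak equivalence $X'\to X$ with $X'$ cofibrant.

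It follows that $F'$ inverts $j\W$. It follows also that every functor on $\CC_T$ inverting $j\W$ is the left Kan extension of its restriction. Thus $\CC_{c,T}[(j\W)^{-1}]\simeq\B_T$. The construction \eqref{eq:LC} applies equally to $\CC_c$, so the first assertion is proved.

By Ken Brown's lemma, $Kj$ preserves weak equivalences between cofibrant objects. The restricted adjunction therefore descends to one between $\B_T$ and $N(\CC)$. This says that the canonical map of the statement is an equivalence at level $[0]$. For a general level $S$, consider
\[
\B(S\otimes T\otimes X,Y)([0])\longrightarrow\B(T\otimes X,Y)(S)\longrightarrow\B(X,Y)(S\times T).
\]
The first map and the composite are equivalences by what we have just shown. So the second map is an equivalence too.
\end{proof}

\subsection{The exact case}

\begin{theorem}\label{thm:exact}
The following are equivalent:
\begin{enumerate}
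\item $\CC$ is exact.
\item Each $\B(X,Y)$ is a nerve.
\item $N(\CC)\to u\LL\CC$ is an equivalence, and $\gamma$ preserves the tensors $T\otimes X$ for $T\in\TT$ and $X$ cofibrant.
\end{enumerate}
In this case $\LL\CC$ has finite limits and colimits, and tensors and cotensors with all $T\in\TT$. If moreover $\CC$ is combinatorial, then $\LL\CC$ is presentable.
\end{theorem}
\begin{proof}
Assume 1. Every object is equivalent in $\B$ to a cofibrant one, so let $X$ be cofibrant. By Proposition \ref{prop:homs},
\[
\B(X,Y)^T\simeq\Map_{N(\CC)}(-\otimes(T\otimes X),Y).
\]
Axiom {\bf E} for the objects $T\otimes X$ and Lemma \ref{lem:nerves} give 2. Condition 2 says that $\B(X,Y)\simeq\nu\LL\CC(X,Y)$, so it implies 3 by \eqref{eq:LC} and Proposition \ref{prop:homs}. Condition 3 implies 1 because the squares \eqref{eq:squares} are pushouts in $\Cati$.

Under these conditions, Proposition \ref{prop:homs} provides the tensors and cotensors. The other assertions follow from \ref{notation}, \ref{facts}(a) and Proposition \ref{prop:Npres}.
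\end{proof}

\begin{remark}\label{rem:MM4}
Condition 2 shows that exactness is self-dual. Suppose now that $[1]\otimes X\to X$ is a weak equivalence for every cofibrant $X$. Then so is each $T\otimes X\to X$, and each $\B(X,Y)$ is constant, that is, the nerve of an $\infty$-groupoid. So $\CC$ is exact and $\LL\CC$ is an $(\infty,1)$-category.

This applies when all 2-cells of $\CC$ are invertible. It applies also under axiom {\bf MM4} of \cite{DDS}, which requires lax bipushouts of trivial cofibrations to be weak equivalences, since $[1]\otimes X$ is the lax bipushout of two identities.
\end{remark}

\begin{parag}\label{functorL}{\bf Functoriality.}
An object of the $\infty$-category $\Mod_\V$ is an object of $\PR$ with hom-objects in $\V$, equipped with an exact combinatorial model structure. The mapping spaces consist of the components of those of $\PR$ formed by the left Quillen pseudofunctors.

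Such a pseudofunctor $F$ preserves cofibrant objects and the weak equivalences between them. So it induces a 2-functor $\LL F$, by means of $\LL\CC\simeq\CC_c[\W^{-1}]$. This 2-functor preserves colimits by \ref{facts}(a). It preserves tensors with the $[n]$ by Theorem \ref{thm:exact}, and hence all tensors. We obtain a functor $\LL:\Mod_\V\to\PR$.

We call $F$ a \emph{Quillen equivalence} if it induces an equivalence on $N(-)$. By \ref{notation}, this holds if and only if $\LL F$ is an equivalence.
\end{parag}

\section{Presentations for model bicategories}\label{sec:pres}

\begin{definition}
A \emph{presentation} of $\A\in\PR$ is a functor $g:D\to u\A$ from a small ordinary category such that $g^*:\A\to\Fun(D^\op,\Cati)$ is fully faithful.
\end{definition}

By Corollary \ref{cor:density}, every dense functor $D\to u\A$ is a presentation. Every small $\infty$-category is a localization of an ordinary category (\ref{localizations}), so by \ref{dense} \emph{every $\A\in\PR$ has a presentation.}

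\subsection{The model bicategory of a presentation}

Fix a presentation $g$, and put
\[
\UU=\Fun((D\times\Delta)^\op,\V)\ \subset\ \widehat\UU=\Fun((D\times\Delta)^\op,\Cati).
\]
Let $\rho:\widehat\UU\to\A$ be the 2-functor $\rho X=g_!(\colim_{\Delta^\op}X)$. Its right adjoint sends $a$ to the constant simplicial object on $g^*a$. This right adjoint is fully faithful, because $\Delta$ is weakly contractible. Let $I$ be the set of arrows
\[
T\times D(-,d)\times\partial\Delta^n\longrightarrow T\times D(-,d)\times\Delta^n\qquad(T\in\TT,\ d\in D,\ n\geq0).
\]
Their domains and codomains are compact, both in $\UU$ and in $\widehat\UU$. An arrow is \emph{$I$-injective} if it has the right lifting property with respect to $I$ in the underlying $\infty$-category.

\begin{theorem}\label{thm:model}
$\UU$ has a structure of exact combinatorial model bicategory in which the cofibrations are generated by $I$ and the weak equivalences are the arrows inverted by $\rho$. The generating trivial cofibrations can be chosen with cofibrant domains. The 2-functor $\rho$ induces an equivalence $\LL\UU\simeq\A$.
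\end{theorem}

We denote this model bicategory by $\UU_\V(g)$.

\begin{proof}
1. \emph{Cofibrations.} Each arrow of $I$ is pointwise the inclusion of a summand in a coproduct. This property is stable under coproducts, pushouts, transfinite composites and retracts in $\widehat\UU$. Since $\V$ is closed under coproducts in $\Cati$, a pushout in $\widehat\UU$ of objects of $\UU$ along such an inclusion lies in $\UU$. Also $\UU$ is closed under filtered colimits.

Hence the relative $I$-cell complexes on an object of $\UU$ are the same in $\UU$ and in $\widehat\UU$. Moreover $\rho|\UU$ preserves coproducts, filtered colimits and pushouts along cofibrations. It also preserves the tensor $K\times X$ with any poset $K$.

\smallskip
2. \emph{$\rho$ inverts every $I$-injective arrow $X\to Y$ of $\widehat\UU$.} For all $T$ and $d$, the map $\Map(T,X(d)_\bullet)\to\Map(T,Y(d)_\bullet)$ is a trivial Kan fibration. By \ref{facts}(d), the map $\colim\nu X(d)_\bullet\to\colim\nu Y(d)_\bullet$ is an equivalence. Now apply $\tau$, and then $g_!$.

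\smallskip
3. \emph{The model structure.} We adapt J.~Smith's argument (see \cite{Beke}, and \cite{Barwick} for the refinement on domains). By step 1, the full subcategory $\W\subset\Fun([1],u\UU)$ is the inverse image of the equivalences under a functor that preserves filtered colimits. So it is accessible \cite[5.4.6.6]{HTT} and closed under filtered colimits. The arrows of $I$ are compact in $\Fun([1],u\UU)$. Hence there is a set $\W_0\subset\W$ such that each square $i\to w$, with $i\in I$ and $w\in\W$, factors through a member of $\W_0$.

For each isomorphism class of squares from some $i:A\to B$ in $I$ to some $w_0:X\to Y$ in $\W_0$, choose factorizations
\[
A\to X'\to X,\qquad X'\amalg_AB\to Y'\to Y
\]
into a cofibration followed by an $I$-injective arrow. The arrow $k:X'\to Y'$ is a cofibration, and its domain is cofibrant because $A$ is. It lies in $\W$ by step 2 and 3 for 2. The square factors as $i\to k\to w_0$. Let $J$ be the set of these arrows $k$, and define the fibrations to be the $J$-injective arrows.

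By construction, a fibration in $\W$ is $I$-injective. The converse holds by step 2. By step 1, relative $J$-cell complexes are cofibrations in $\W$. So the small object argument gives both factorizations. A cofibration in $\W$ factors as a relative $J$-cell complex followed by a fibration in $\W$, and is therefore a retract of the former. Thus $u\UU$ is a combinatorial model $\infty$-category.

The left adjoint $[1]\times-$ takes $I$ into $I$, and it preserves $\W$ by step 1. By Lemma \ref{lem:recognition}, $\UU$ is a model bicategory.

\smallskip
4. \emph{The localization.} Let $X$ be cofibrant and let $\rho X\to a$ be an arrow of $\A$. Apply the small object argument \emph{in $\widehat\UU$} to the adjoint arrow, to obtain
\[
X\longrightarrow X'\longrightarrow\mathrm{const}\,g^*a,
\]
a relative $I$-cell complex followed by an $I$-injective arrow. By step 1, $X'$ is a cofibrant object of $\UU$. By step 2 and the full faithfulness of the right adjoint, $\rho X'\simeq a$ under $\rho X$. So \ref{facts}(c) gives $N(\UU)\simeq u\A$.

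Since $\rho(K\times X)\simeq K\otimes\rho X$ for posets $K$, and the squares \eqref{eq:squares} are pushouts in $\Cati$, axiom {\bf E} holds. By Theorem \ref{thm:exact}, the 2-functor $\LL\UU\to\A$ is an equivalence on underlying $\infty$-categories and preserves tensors with the $[n]$. It is therefore an equivalence.
\end{proof}

\begin{example}\label{ex:sPos}
Take $\A=\Cati$, let $D$ be a point, and let $g$ select the terminal object. Then $g^*$ is the identity. So simplicial posets, with maps ordered pointwise, form an exact combinatorial model bicategory whose localization is the $(\infty,2)$-category $\Cati$. Its homotopy bicategory in the sense of \cite{DDS} is the homotopy 2-category of $\infty$-categories.
\end{example}

\begin{example}[Exactness cannot be omitted]\label{ex:counter}
Let $\UU$ again consist of the simplicial posets, but now embed it in $\Fun(\Delta^\op,\PP(\TT))$ by $\nu$, and let $\rho$ be the colimit in $\PP(\TT)$. The nerve preserves coproducts, filtered colimits and products. So steps 1--3 above and the first paragraph of step 4 apply, with $\PP(\TT)$ in place of $\Cati$. They give a combinatorial model bicategory with $N(\UU)\simeq\PP(\TT)$, on which $T$ acts by $T\times-$. By \eqref{eq:LC} and Proposition \ref{prop:homs}, $\LL\UU(1,Y)\simeq\tau\rho Y$, and each arrow $X\to Y$ of $\LL\UU$ is induced by a map $\rho X\to\rho Y$.

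Suppose that the tensor $[1]\otimes1$ exists in $\LL\UU$. It is given by an object $X$ and a universal arrow $e$ of $\tau\rho X$. Since $\tau\rho X$ is a colimit of objects of $\TT$, the arrow $e$ is a composite of equivalences and of a finite number $\ell$ of arrows coming from $(\rho X)([1])$.

Choose $Y$ such that $\rho Y$ is the chain $[1]\amalg_{[0]}\dots\amalg_{[0]}[1]$ of $\ell+1$ arrows, formed in $\PP(\TT)$. Then $\tau\rho Y=[\ell+1]$, and each element of $(\rho Y)([1])$ gives an arrow of length at most one. So no map $\rho X\to\rho Y$ takes $e$ to the arrow $0\to\ell+1$, which contradicts universality. In particular $\LL\UU$ is not presentable.
\end{example}

\subsection{Resolutions}

Let $\CC\in\Mod_\V$. A \emph{resolution} is a projectively cofibrant cosimplicial object $\Gamma$ of $u\CC$ whose structure maps are weak equivalences. Resolutions form a full subcategory $\Res(\CC)\subset(u\CC)^\Delta$, and they are preserved by left Quillen pseudofunctors. We define $\gamma^0:\Res(\CC)\to u\LL\CC$ by $\gamma^0\Gamma=\gamma(\Gamma^0)$.

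The latching maps of a resolution are cofibrations. Indeed, consider a generating projective cofibration $\Delta([k],-)\cdot i$. Its $n$-th relative latching map is the pushout product of $i$ with the injection of sets $(\partial\Delta^n)_k\to(\Delta^n)_k$, and so is a pushout of a coproduct of copies of $i$.

\begin{proposition}\label{prop:realization}
Let $\Gamma:D\to\Res(\CC)$ be such that $g=\gamma^0\Gamma$ is a presentation of $\LL\CC$. Then the cocontinuous extension $R_\Gamma:\UU_\V(g)\to\CC$ of $\Gamma:D\times\Delta\to u\CC$ is a left Quillen equivalence.
\end{proposition}
\begin{proof}
$R_\Gamma$ takes an arrow of $I$ to the tensor of $T$ with a latching map of $\Gamma(d)$. By Lemma \ref{lem:recognition} this is a cofibration. So $R_\Gamma$ preserves cofibrations.

The functor $\gamma\Gamma$ is constant in the direction of $\Delta$, so $\rho=(\gamma\Gamma)_!$. The composite
\[
X\longrightarrow\CC(\Gamma-,R_\Gamma X)\longrightarrow\LL\CC(\gamma\Gamma-,\gamma R_\Gamma X)
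\]
is therefore adjoint to a natural map $c_X:\rho X\to\gamma R_\Gamma X$. For $X=T\times D(-,d)\times\Delta^n$ this is the canonical map $T\otimes\gamma\Gamma^n(d)\to\gamma(T\otimes\Gamma^n(d))$, which is an equivalence by Theorem \ref{thm:exact}.

On cofibrant objects, both $\rho$ and $\gamma R_\Gamma$ preserve coproducts, pushouts along cofibrations and colimits of sequences of cofibrations. By induction on the dimension of the cells, $c$ is an equivalence on the domains of $I$. It is then an equivalence on all cell complexes built in countably many stages, and on their retracts, that is, on all cofibrant objects.

The arrows of $J$ have cofibrant domains, so $\gamma R_\Gamma$ inverts them. By \ref{facts}(a), $R_\Gamma$ takes them to trivial cofibrations. Thus $R_\Gamma$ is left Quillen. The functor it induces on $N(-)$ is the one induced by $\rho$, which is an equivalence by Theorem \ref{thm:model}.
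\end{proof}

\begin{lemma}\label{lem:enough}
Every small set of resolutions is contained in a small full subcategory $C\subset\Res(\CC)$ on which $\gamma^0$ is dense.
\end{lemma}
\begin{proof}
Write $N=N(\CC)\simeq u\LL\CC$. Cofibrant replacement of constant diagrams shows that $\gamma^0$ is essentially surjective. So we can enlarge the set until its image contains a dense subcategory of $N$. Then add a frame for each object, taken in the projective model structure on $(u\CC)^\Delta$, and repeat this countably many times. The terms of these frames are again resolutions. Let $C$ be the resulting full subcategory.

By Lemma \ref{lem:frames} and \ref{facts}(b), $C[\W^{-1}]\to N^\Delta$ is fully faithful. It takes values in the constant diagrams, which form a full subcategory equivalent to $N$. So $C[\W^{-1}]\to N$ is fully faithful, and \ref{dense} finishes the proof.
\end{proof}

\section{The comparison theorem}\label{sec:main}

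Let $\mathcal Q$ be the class of Quillen equivalences.

\begin{theorem}\label{thm:main}
For $\V=\Cat$ and for $\V=\Pos$, the functor $\LL$ induces an equivalence of $\infty$-categories $\Mod_\V[\mathcal Q^{-1}]\simeq\PR$.
\end{theorem}

We introduce two auxiliary $\infty$-categories, which record the choices made in Section \ref{sec:pres}.

Let $\mathbf P'$ be the $\infty$-category of pairs $(\A,\,C\to u\A)$, where $\A\in\PR$, $C$ is a small $\infty$-category, and the functor is dense. It is a full subcategory of the evident comma $\infty$-category.

Let $\mathbf R'$ be the $\infty$-category of pairs $(\CC,C)$, where $\CC\in\Mod_\V$ and $C\subset\Res(\CC)$ is an essentially small replete full subcategory on which $\gamma^0$ is dense. Its morphisms are the left Quillen pseudofunctors that respect the subcategories.

Both map to $\Cati$ by taking $C$. We put
\[
\mathbf P=\mathbf P'\times_{\Cati}\mathrm{RelCat},\qquad
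\mathbf R=\mathbf R'\times_{\Cati}\mathrm{RelCat}.
\]
Thus an object of $\mathbf P$ or $\mathbf R$ carries in addition an ordinary category $D$ with a localization $D\to C$. There is a commutative square
\begin{equation}\label{eq:PR}
\vcenter{\xymatrix@C=3pc{\mathbf R\ar[r]^{b}\ar[d]_{a}&\mathbf P\ar[d]^{\pi}\\ \Mod_\V\ar[r]^{\LL}&\PR}}
\end{equation}
in which $a$ and $\pi$ are the forgetful functors and $b$ replaces $(\CC,C)$ by $(\LL\CC,\gamma^0|C)$. The theorem rests on the next two propositions.

\begin{proposition}\label{prop:choices}
The functors $a$ and $\pi$ are localizations.
\end{proposition}
\begin{proof}
The projections $\mathbf P\to\mathbf P'$ and $\mathbf R\to\mathbf R'$ have contractible lifts by \ref{localizations}. In particular they are localizations along which every arrow lifts. So it suffices to show that $\mathbf R'\to\Mod_\V$ and $\mathbf P'\to\PR$ have contractible lifts.

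The lifts to $\mathbf R'$ of a chain $\CC_0\to\dots\to\CC_n$ form a poset, namely that of the compatible families $(C_0,\dots,C_n)$. Applying Lemma \ref{lem:enough} to $\CC_0,\dots,\CC_n$ in turn shows that every finite subset of this poset, including the empty one, has an upper bound. So the poset is weakly contractible.

A lift to $\mathbf P'$ of a chain $\A_0\to\dots\to\A_n$ is a chain $C_0\to\dots\to C_n$ with compatible dense functors $C_i\to u\A_i$. By \ref{dense}, replacing each $C_i$ by its full essential image gives another lift. This is a reflection onto the lifts in which all the functors $C_i\to u\A_i$ are fully faithful. Those form a nonempty directed poset, again by \ref{dense}. So the $\infty$-category of all lifts is weakly contractible.
\end{proof}

\begin{proposition}\label{prop:U}
There is a functor $U:\mathbf P\to\Mod_\V$, together with an equivalence $\LL U\simeq\pi$ and a natural transformation $Ub\to a$ whose components are Quillen equivalences.
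\end{proposition}
\begin{proof}
An object of $\mathbf P$ gives a dense functor $g:D\to C\to u\A$. This is a presentation by Corollary \ref{cor:density}, and we let $U$ send the object to $\UU_\V(g)$.

By the universal properties in \ref{presentable}, $\widehat\UU$ and $\UU$ are functors $\mathbf P\to\PR$. The reflection $\widehat\UU\to\UU$ and the 2-functor $\rho:\widehat\UU\to\A$ are natural transformations. The 2-functors induced by a morphism of $\mathbf P$ take $I$ into $I$. So they preserve the full sub-2-categories $\widehat\UU_c$ and $\UU_c$ of retracts of $I$-cell complexes.

By step 1 in the proof of Theorem \ref{thm:model}, the reflection restricts to an equivalence $\widehat\UU_c\simeq\UU_c$. Hence $\rho:\UU_c\to\A$ is natural on $\mathbf P$. It follows that the induced pseudofunctors preserve weak equivalences between cofibrant objects. They therefore take $J$ to trivial cofibrations, and are left Quillen. This defines $U$, and $\rho$ gives $\LL U\simeq\pi$ by Theorem \ref{thm:model}.

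An object of $\mathbf R$ gives a functor $\Gamma:D\to C\subset\Res(\CC)$, naturally. By \ref{presentable}, the pseudofunctors $R_\Gamma$ form a natural transformation $Ub\to a$. They are Quillen equivalences by Proposition \ref{prop:realization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q:\Mod_\V\to\Mod_\V[\mathcal Q^{-1}]$ be the localization, and write $\LL\simeq\overline\LL q$. Since $\LL U\simeq\pi$, the functor $U$ takes the arrows inverted by $\pi$ to Quillen equivalences. By Proposition \ref{prop:choices}, there is a functor $\overline U:\PR\to\Mod_\V[\mathcal Q^{-1}]$ with $\overline U\pi\simeq qU$. From \eqref{eq:PR} and Proposition \ref{prop:U} we get
\[
\overline\LL\,\overline U\,\pi\simeq\LL U\simeq\pi,\qquad
\overline U\,\overline\LL\,qa\simeq\overline U\pi b\simeq qUb\simeq qa.
\]
The functors $\pi$, $a$ and $q$ are localizations, so precomposition with each of them is fully faithful. Hence $\overline\LL\,\overline U\simeq\id$ and $\overline U\,\overline\LL\simeq\id$.
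\end{proof}

We end with the concrete form that the theorem takes on objects.

\begin{corollary}
\begin{enumerate}
\item An $(\infty,2)$-category is presentable if and only if it is equivalent to $\LL\CC$ for an exact combinatorial model bicategory $\CC$. One can take the hom-categories of $\CC$ to be posets.
\item Two exact combinatorial model bicategories $\CC$ and $\CC'$ have equivalent localizations if and only if there is a span $\CC\leftarrow\UU\to\CC'$ of left Quillen equivalences. In particular, each is Quillen equivalent to one whose hom-categories are posets.
\end{enumerate}
\end{corollary}
\begin{proof}
Item 1 follows from Theorems \ref{thm:exact} and \ref{thm:model}. For item 2, let $g:D\to u\A$ be a presentation of $\A\simeq\LL\CC\simeq\LL\CC'$. By \ref{facts}(b), $g$ lifts to $u\CC$. Regard the lift as a diagram on $D\times\Delta$ and take a projective cofibrant replacement. Evaluation at an object of $D$ preserves projective cofibrations, so this is a functor $\Gamma:D\to\Res(\CC)$ with $\gamma^0\Gamma\simeq g$. Do the same for $\CC'$. Proposition \ref{prop:realization} then gives the span, with $\UU=\UU_{\Cat}(g)$. The converse holds by \ref{functorL}.
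\end{proof}

\appendix

\section{Density for $(\infty,2)$-categories}\label{sec:density}

A family of functors $\A(X,Y)\to\A(X,Z)$ that is natural for the arrows $X\to X'$ has no evident reason to respect the non-invertible 2-cells between them. We show that in a presentable $(\infty,2)$-category it does so, coherently and in a unique way. For $\A=\Cati$ the next theorem concerns the squares construction of \cite[Ch.~10]{GR}. The operation $\min$ in its proof is a connection in the sense of Brown and Spencer \cite{BS}.

\begin{theorem}\label{thm:density}
Let $\A$ be an $(\infty,2)$-category having cotensors with all $[n]$. Then the 2-functor $\A\to\Fun(\Delta^\op,\A)$, $Y\mapsto Y^{[\bullet]}$, is fully faithful.
\end{theorem}
\begin{proof}
Let $E$ be the $\infty$-category of maps $Y^{[\bullet]}\to Z^{[\bullet]}$. Let $\sigma:\A(Y,Z)\to E$ be the functor in question, and let $e:E\to\A(Y,Z)$ be evaluation at $[0]$. Clearly $e\sigma\simeq\id$. We show that $\sigma e\simeq\id$.

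First, $e$ is conservative. An arrow of $E$ is invertible when each of its components is. Its component at $[n]$ is invertible when its composites with the $n+1$ vertex maps $Z^{[n]}\to Z$ are. By naturality, these composites are whiskerings of the component at $[0]$.

For a simplicial object $A$ of $\A$, put $A^\sharp_n=(A_n)^{[n]}$. This is a 2-functor of $A$, and there are 2-natural maps
\[
A\longrightarrow A^\sharp\longleftarrow(A_0)^{[\bullet]},
\]
induced by $[n]\to[0]$ in the exponent and in the base respectively. For $A=Y^{[\bullet]}$ we have $A^\sharp_n=Y^{[n]\times[n]}$, and the two maps are $p_1^*$ and $p_2^*$, where $p_1,p_2:[n]\times[n]\to[n]$ are the projections.

The diagonal $\delta:[n]\to[n]\times[n]$ is natural in $[n]\in\Delta$. So is $\min:[n]\times[n]\to[n]$, because $[n]$ is totally ordered. For $f\in\{p_1,p_2,\min\}$ we can therefore define
\[
\Phi_f:E\longrightarrow E,\qquad\Phi_f(\theta)=\delta^*\circ\theta^\sharp\circ f^*.
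\]
By 2-naturality, $\theta^\sharp p_1^*\simeq p_1^*\theta$ and $\theta^\sharp p_2^*\simeq p_2^*\,\sigma e(\theta)$, naturally in $\theta$. Since $p_i\delta=\id$, we get $\Phi_{p_1}\simeq\id$ and $\Phi_{p_2}\simeq\sigma e$.

The inequalities $\min\leq p_i$ are 2-cells of cosimplicial posets. They induce natural transformations $\Phi_{p_1}\leftarrow\Phi_{\min}\to\Phi_{p_2}$. At $[0]$ the inequalities are equalities, so $e$ inverts both transformations. Hence both are invertible.
\end{proof}

\begin{corollary}\label{cor:density}
If $\A$ is presentable and $g:D\to u\A$ is dense, then $g^*:\A\to\Fun(D^\op,\Cati)$ is fully faithful.
\end{corollary}
\begin{proof}
Regard $\infty$-categories as complete Segal spaces, so that $\Fun(D^\op,\Cati)$ is a full subcategory of $\Fun(\Delta^\op,\PP(D))$. The underlying functor of $g^*$ then becomes the composite
\[
u\A\longrightarrow\Fun(\Delta^\op,u\A)\longrightarrow\Fun(\Delta^\op,\PP(D)).
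\]
The first functor is fully faithful by Theorem \ref{thm:density}, and the second by the density of $g$. Since $g^*$ preserves cotensors, it is fully faithful as a 2-functor.
\end{proof}

\end{document}
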